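\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}
\newtheorem{asu}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Shock-free collapse and front acceleration for the vacuum cavity problem of the compressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polytropic gas is released from rest around an empty ball in $\R^d$, $d\ge2$. Expansions at the gas-vacuum front have long suggested that the front keeps its initial speed until the cavity closes exactly when $\gamma\le1+2/d$. We prove this dichotomy for all $\gamma>1$. For $\gamma\le1+2/d$, we define rarefaction and compression characters in a frame that shrinks with the cavity and find an invariant domain for their Riccati equations. This gives a bounded shock-free solution up to the collapse, which is unique among admissible weak solutions, symmetric or not. For $\gamma>1+2/d$, the gas in every radial admissible weak solution overtakes the uniformly moving front by an explicit time that precedes the collapse. If $\gamma\ge3$, it does so immediately.
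\end{abstract}

\begin{quote}
{\bf Keywords:} Compressible Euler equations, cavity collapse, vacuum, radial symmetry, rarefaction wave, invariant domain.

{\bf MSC 2020:} 76N15, 35L65, 35L67, 35Q31.
\end{quote}

\section{Introduction}\label{S1}

The mass and momentum of an inviscid gas in $\R^d$, $d\ge2$, are governed by
\begin{equation}\label{1.1}
\rho_t+\dv(\rho\bu)=0,\qquad (\rho\bu)_t+\dv(\rho\bu\otimes\bu)+\nabla P=0,
\end{equation}
where $\rho\ge0$ is the density, $\bu$ the velocity and $P$ the pressure. For an isentropic polytropic gas one may choose units so that $P=p(\rho):=\rho^\gamma/\gamma$, with $\gamma>1$. The sound speed is then $h=\rho^\theta$, where $\theta=(\gamma-1)/2$. For a radial flow, $\bu=u(r,t)x/r$ with $r=|x|$, the system becomes
\begin{equation}\label{1.2}
\rho_t+(\rho u)_r=-\frac mr\rho u,\qquad (\rho u)_t+(\rho u^2+P)_r=-\frac mr\rho u^2,\qquad m=d-1 .
\end{equation}
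We are concerned with the \emph{cavity problem}, whose initial data are
\begin{equation}\label{1.3}
\rho_0=0\ \text{ for } r<1,\qquad \rho_0=1\ \text{ for } r>1,\qquad u_0=0 .
\end{equation}
As in the planar Riemann problem, the gas enters the cavity with the escape speed $U=2/(\gamma-1)$. If the front keeps this speed, the radius of the cavity and the time of collapse are
\begin{equation}\label{1.4}
R(t)=1-Ut,\qquad t_c=1/U .
\end{equation}
The question is whether this happens, and whether the converging flow behind the front stays bounded and free of shocks.

For an incompressible liquid, Rayleigh \cite{Ray} found that the velocity and pressure become infinite at the collapse. For compressible fluids, Hunter \cite{Hun} and Lazarus \cite{Laz} studied self-similar flows with an accelerating front, and Jenssen and Tsikkou \cite{JT} recently constructed non-isentropic flows of this kind. Such solutions are candidates for the last stage of a collapse, but they do not take the data \eqref{1.3}. Problem \eqref{1.3} itself was examined by Greenspan and Butler \cite{GB}. It was later studied through asymptotic expansions \cite{ZK}, through series converging near the front \cite{Bau,BD}, and numerically \cite{TPGD}. This literature, which we cite for the history only, leads to the following prediction.
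\begin{quote}
\emph{The front keeps the speed $U$ until the cavity closes if $\gamma\le1+2/d$, and it accelerates beforehand if $\gamma>1+2/d$.}
\end{quote}
In three dimensions the critical gas is thus the monatomic one, $\gamma=5/3$. The prediction rests on the ordinary differential equations satisfied by the gradients along the front. These equations cannot exclude a shock that forms in the body of the gas and overtakes the front, and they say nothing once smoothness is lost. To our knowledge, neither half of the prediction has been proved for the Cauchy problem.

Several rigorous results lie nearby. G.-Q.~Chen and Wang \cite{CW} proved that radial weak solutions of finite relative energy exist globally for data such as \eqref{1.3}, but their theorem does not describe the vacuum set. Jia and Luo \cite{JL} constructed multi-dimensional centered rarefaction waves with vacuum states. Serre \cite{Ser15} gave a criterion for the acceleration of a front surrounding a finite mass of gas. Jang, Liu and Masmoudi \cite{JLM} built one-dimensional flows whose front starts to move after a waiting time.

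Our starting point is the method of rarefaction and compression characters, which extends the one-dimensional theory of Lax \cite{Lax}. G.~Chen, El-Katri, Hu and Shen \cite{CEHS1}, and G.~Chen, El-Katri and Hu \cite{CEH} in the non-isentropic case, measure compression by gradient variables that vanish on stationary flows. For supersonic \emph{expanding} waves, the Riccati equations of these variables preserve their positivity, and rarefactive solutions stay smooth. For inward waves, the same variables were used in \cite{CEHS2} to prove singularity formation. The cavity flow points inward and has both subsonic and supersonic parts, so the sign conditions of \cite{CEHS1,CEH} fail for it.

We therefore change the meaning of ``stationary''. We pass to the frame
\begin{equation}\label{1.5}
y=\frac rR,\qquad s=\frac tR,\qquad V=Ru+Ur,\qquad H=Rh,\qquad W=V+\frac H\theta,\qquad Z=V-\frac H\theta,
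\end{equation}
in which the expected front is at rest at $y=1$ and the collapse takes place at $s=\infty$. The transformation is classical. It is a symmetry of the equations when $\gamma=1+2/d$; see \cite{Ser97,DM}. Our observation is that, for all $\gamma\le1+2/d$, it turns the cavity flow into a supersonic expanding wave with an extra source term of a favorable sign. The appropriate gradient variables are
\begin{equation}\label{1.6}
\alpha=W_y,\qquad \beta=-Z_s .
\end{equation}
Up to a positive factor, $\beta$ is the character of \cite{CEHS1,CEH} computed in the new frame. Its counterpart $-W_s$ feels the extra source with the wrong sign, so we use $W_y$ in its place.

\begin{defn}
A smooth flow is \emph{rarefactive relative to the collapse} at a point if $\alpha\ge0$ and $\beta\ge0$ there.
\end{defn}

Our results are, in outline, as follows.
\begin{itemize}
\item If $\gamma\le1+2/d$, the cavity has radius exactly $R(t)$. The flow is bounded, and it is locally Lipschitz for $0<t\le t_c$ except at the point of collapse. No other admissible weak solution has the same data. This holds for \eqref{1.3} and for a class of large rarefactive data (Theorem \ref{thm1}).
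\item If $\gamma>1+2/d$, every radial admissible weak solution of \eqref{1.1}, \eqref{1.3} has entered the region $r<R(t)$ by any time later than an explicit $t_*<t_c$ (Theorem \ref{thm2}).
\end{itemize}

The uniqueness proof uses the relative energy of Dafermos \cite{Daf} and DiPerna \cite{DiP}, which was applied to planar rarefaction waves with vacuum in \cite{CC}. The second result comes from an integral inequality along a curve that imitates a $1$-characteristic. The use of convexity to close such inequalities for weak solutions is in the spirit of Sideris \cite{Sid85,Sid26} and Brenier \cite{Bre}.

Section \ref{S2} contains the equations in both frames and the precise statements. The Riccati equations are computed in Section \ref{S3} and are used in Section \ref{S4} to obtain $C^1$-estimates. The two theorems are proved in Section \ref{S5}.

\section{The equations, assumptions and main results}\label{S2}

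\subsection{The characteristic equations}

Put
\[
w=u+\frac h\theta,\qquad z=u-\frac h\theta,\qquad c_1=u-h,\qquad c_3=u+h,\qquad \pa_i=\pa_t+c_i\pa_r .
\]
For smooth isentropic flows, \eqref{1.2} takes the diagonal form
\begin{equation}\label{2.1}
\pa_3w=-\frac{muh}r,\qquad \pa_1z=\frac{muh}r ,
\end{equation}
which implies
\begin{equation}\label{2.2}
\pa_3h=-\theta h\Big(z_r+\frac{mu}r\Big),\qquad \pa_1h=-\theta h\Big(w_r+\frac{mu}r\Big).
\end{equation}

Let $U>0$ be given and use \eqref{1.4} and \eqref{1.5}. Then $R=(1+Us)^{-1}$, $W=Rw+Ur$ and $Z=Rz+Ur$. With $\Lambda_1=V-H$ and $\Lambda_3=V+H$, the chain rule gives
\[
D_i:=\pa_s+\Lambda_i\pa_y=R^2\pa_i .
\]
For example, $D_1Z=R^2\big(Rmuh/r+U(c_1-z)\big)$, where $Ru=V-Ur$ and $c_1-z=(1/\theta-1)h$. In this way \eqref{2.1} becomes
\begin{equation}\label{2.3}
D_3W=-Q,\qquad D_1Z=Q,\qquad Q=H\Big(\frac{mV}y+\nu\Big),\qquad \nu(s)=\Big(\frac1\theta-d\Big)\frac U{1+Us}.
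\end{equation}
This is \eqref{2.1} with the extra source $\nu H$. The condition $\gamma\le1+2/d$ is the same as $d\theta\le1$, and under it $\nu\ge0$ and $\nu'\le0$.

The change of frame also applies to weak solutions. If $(\rho,\bu,P)$ solves \eqref{1.1} in distributions, then so does
\begin{equation}\label{2.4}
(\varrho,\mathbf V,\Pi)=(R^d\rho,\ R\bu+Ux,\ R^{d+2}P)
\end{equation}
in the variables $(x/R,s)$. Indeed, the operator $R^2(\pa_t+\bu\cdot\nabla_x)$ is the material derivative of the new frame, which gives the mass equation. For a test field $\varphi$, testing the momentum equation with $R\varphi$ and the mass equation with $Ux\cdot\varphi$, and adding, gives the new momentum equation.

\subsection{The assumptions and main results}

Given $(\bar\rho,\bar\bu)$, write $\bar h=\bar\rho^{\,\theta}$ and $\bar p=p(\bar\rho)$. The relative energy density is
\begin{equation}\label{2.5}
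e(\rho,\bu,P\,|\,\bar\rho,\bar\bu)=\frac12\rho|\bu-\bar\bu|^2+\frac{P-\bar p-\bar h^2(\rho-\bar\rho)}{\gamma-1}.
\end{equation}
If $P\ge p(\rho)$, both terms are nonnegative by convexity.

\begin{defn}\label{def2}
An \emph{admissible flow} on $[0,T)$ is a distributional solution $(\rho,\bu,P)$ of \eqref{1.1}, with initial values $(\rho_0,\rho_0\bu_0)$, such that $\rho\ge0$, $P\ge p(\rho)$, $P=0$ where $\rho=0$, and for a.e.\ $t$,
\[
\int_{\R^d}e(\rho,\bu,P\,|\,1,0)\dd x\le\int_{\R^d}e(\rho_0,\bu_0,p(\rho_0)\,|\,1,0)\dd x<\infty .
\]
\end{defn}

\begin{rem}\label{r1}
With $P=p(\rho)$ this is the class of \cite[Definition 2.1]{CW}. By \cite[Theorem 2.2]{CW}, it contains a global radial solution for all radial data of finite relative energy. The definition also covers non-isentropic flows with constant initial entropy that obey the energy inequality and the minimum entropy principle. For any admissible flow, $\rho$ and $\rho\bu$ are bounded in $L^\gamma_{\rm loc}$ and $L^{2\gamma/(\gamma+1)}_{\rm loc}$, uniformly in time. We always take the representatives that are weakly continuous in time in these spaces.
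\end{rem}

\begin{asu}\label{asu1}
The data are radial and $\rho_0=0$ for $r<1$. On $[1,\infty)$, the functions $h_0=\rho_0^\theta$ and $u_0$ are smooth, $h_0>0$, $(h_0,u_0)=(1,0)$ for large $r$, and
\[
w_0'\ge0,\qquad z_0'\ge0 .
\]
\end{asu}

Under this assumption $u_0\le0$. We set $U=-z_0(1)>0$ and define $R$ and $t_c$ by \eqref{1.4}. No smallness is required. The data \eqref{1.3} satisfy the assumption, with $U=1/\theta$.

\begin{thm}\label{thm1}
Let $1<\gamma\le1+2/d$ and let Assumption \ref{asu1} hold. There is a radial pair $(h,\bu)$, locally Lipschitz on $\big(\R^d\times(0,t_c]\big)\setminus\{(0,t_c)\}$, such that $\rho=h^{1/\theta}$, $\bu$ and $P=p(\rho)$ form an admissible flow on $[0,t_c)$ with the given data. It has the following properties.
\begin{itemize}
\item[(a)] $\rho>0$ if and only if $r>R(t)$. In the cavity we set $\bu=-Ux/R$.
\item[(b)] In the gas, with the derivative bounds holding a.e.,
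\[
|u|+\frac h\theta\le U\Big(2-\frac Rr\Big),\qquad -\frac UR\le w_r,\ z_r\le\frac C{tR}.
\]
\item[(c)] Let $\E(t)$ be the integral over $\R^d$ of the relative energy density of an arbitrary admissible flow with respect to this solution. Then $\E(t)\le R(t)^{-2}\E(0)$ for a.e.\ $t<t_c$ in its interval of existence. In particular, all admissible flows with the given data, radial or not, have the same density, momentum and pressure before $t_c$.
\end{itemize}
\end{thm}

\begin{rem}
For the data \eqref{1.3}, part (b) says that the speed never exceeds twice the escape speed, and the sound speed never exceeds twice its initial value. This contrasts with the solutions of Rayleigh and Hunter. The point $(0,t_c)$ is a true singularity, since $\bu=-Ux/|x|$ on the front.
\end{rem}

For $\gamma>1+2/d$, put
\begin{equation}\label{2.6}
\sigma=\frac{\gamma-1}{\gamma+1},\qquad \mu=\frac{d(\gamma-1)-2}{\gamma+1}>0 .
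\end{equation}
If $\gamma<3$, then $2\sigma<1$, and the function
\begin{equation}\label{2.7}
J(\xi)=\int_0^\xi\frac{(1+\varsigma)^\mu-1}{\varsigma^{1+2\sigma}}\dd\varsigma-\frac1{2\sigma\xi^{2\sigma}},\qquad \xi>0,
\end{equation}
increases from $-\infty$ to a positive, possibly infinite, limit. Let $\xi_*$ be its zero, and set $t_*=t_c\,\xi_*/(1+\xi_*)$. If $\gamma\ge3$, set $t_*=0$. In both cases $t_*<t_c$.

\begin{thm}\label{thm2}
Let $\gamma>1+2/d$ and $t_*<T\le t_c$. Every radial admissible flow on $[0,T)$ with the data \eqref{1.3} satisfies
\[
\int_0^T\!\!\int_{|x|<R(t)}\rho\dd x\dd t>0 .
\]
\end{thm}

\begin{rem}
Together the theorems establish the prediction of Section \ref{S1} for every $\gamma>1$. We do not claim that $t_*$ is the exact waiting time of the front when $\gamma<3$. We also leave open whether the velocity becomes unbounded when $\gamma>1+2/d$.
\end{rem}

\section{The Riccati equations of $(\alpha,\beta)$}\label{S3}

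Let $a=(1+\theta)/2$ and $b=(1-\theta)/2$, so that $\Lambda_3=aW+bZ$ and $\Lambda_1=bW+aZ$. As a function of $(W,Z,y,s)$, the source in \eqref{2.3} is
\[
Q=\frac{m\theta}{4y}(W^2-Z^2)+\frac{\theta\nu}2(W-Z),
\]
with
\[
Q_W=\frac\theta2\Big(\frac{mW}y+\nu\Big),\qquad Q_Z=-\frac\theta2\Big(\frac{mZ}y+\nu\Big).
\]
By \eqref{1.6} and \eqref{2.3},
\begin{equation}\label{3.1}
\beta=\Lambda_1Z_y-Q,\qquad -W_s=\Lambda_3\alpha+Q .
\end{equation}

\begin{lem}\label{lem31}
Smooth solutions of \eqref{2.3} satisfy
\begin{equation}\label{3.2}
\begin{split}
D_3\alpha&=-a\alpha^2-b\alpha Z_y-Q_W\alpha-Q_ZZ_y+\frac{mVH}{y^2},\\
D_1Z_y&=-aZ_y^2-b\alpha Z_y+Q_W\alpha+Q_ZZ_y-\frac{mVH}{y^2}.
\end{split}
\end{equation}
Where $\Lambda_1\ne0$, they also satisfy
\begin{equation}\label{3.3}
D_3\alpha=A_1\alpha+A_2\beta+A_3,\qquad D_1\beta=B_1\beta+B_2\alpha+B_3,
\end{equation}
with
\begin{align*}
A_1&=-a\alpha-bZ_y-Q_W,& A_2&=-\frac{Q_Z}{\Lambda_1},& A_3&=A_2Q+\frac{mVH}{y^2},\\
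B_1&=Q_Z-aZ_y+\frac{bW_s}{\Lambda_1},& B_2&=K\Lambda_3,& B_3&=KQ-\nu'H,
\end{align*}
and
\[
K=\frac1{2\Lambda_1}\Big(\frac my(\theta V^2-H^2)+\nu(\theta V-H)\Big).
\]
\end{lem}

\begin{proof}
Differentiating \eqref{2.3} in $y$ gives \eqref{3.2}. The first equation of \eqref{3.3} follows on inserting $Z_y=(\beta+Q)/\Lambda_1$ in the term $-Q_ZZ_y$. Differentiating $D_1Z=Q$ in $s$ gives
\[
D_1\beta=(Q_W-bZ_y)(-W_s)+(Q_Z-aZ_y)\beta-\nu'H .
\]
Since $\theta W=\theta V+H$,
\begin{align*}
2\Lambda_1Q_W-2bQ&=\frac my\big[(\theta V+H)(V-H)-(1-\theta)VH\big]+\nu\big[\theta(V-H)-(1-\theta)H\big]\\
&=2\Lambda_1K .
\end{align*}
Hence $Q_W-bZ_y=K-b\beta/\Lambda_1$. The second equation of \eqref{3.3} now follows from \eqref{3.1}.
\end{proof}

\begin{rem}
The following heuristic explains the threshold and is not used later. On the front, $W=Z=0$ and \eqref{3.2} is a pair of ordinary differential equations. A centered wave starts with $\alpha=+\infty$, and for $\gamma<3$ a bounded $Z_y$ must then start from $\theta\nu(0)/(2b)$. So the sign of $\nu$ decides whether the $1$-wave at the front is compressive in the new frame.
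\end{rem}

\section{$C^1$-estimates of the solution}\label{S4}

In this section $1<\gamma\le1+2/d$ and Assumption \ref{asu1} holds. In particular $0<b<a<1$. We smooth the jump at $r=1$ as follows. Let $\chi$ be smooth and nondecreasing, with $\chi(0)=0$, $\chi>0$ on $(0,\infty)$ and $\chi=1$ on $[1,\infty)$. For $0<\eps\le1$, prescribe
\begin{equation}\label{4.1}
z(r,0)=z_0(r),\qquad h(r,0)=\chi\Big(\frac{r-1}\eps\Big)h_0(r),\qquad r\ge1 .
\end{equation}
Then $w(r,0)=(1-\chi)z_0+\chi w_0$. Thus $w=z=-U$ at $(1,0)$, and
\begin{equation}\label{4.2}
z\ge-U,\qquad u\le0,\qquad w_r\ge0,\qquad z_r\ge0\qquad\text{at }t=0 .
\end{equation}

We use the standard local theory \cite[Chapter 1]{LY}, \cite[Chapter 2]{Maj}. A diagonal quasilinear system on the line, with smooth coefficients and smooth data whose derivatives are bounded, has a unique smooth solution for a time that depends only on the $C^1$ norm of the data. The speeds need not be distinct.

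Fix $T<t_c$ and apply this to \eqref{2.1} in the coordinate $r-R(t)$, after extending the data and the coefficient $1/r$ smoothly to the left. The speeds in this coordinate are $c_i+U$. Both these speeds and $h$ are linear in $(w+U,z+U)$. Gronwall's inequality along $r=R(t)$ therefore gives $w=z=-U$ there. So this line is a characteristic of both families, and the solution to its right does not depend on the extension. This solution continues as long as its $C^1$ norm stays bounded.

Below, $(w,z)$ is such a solution in $\{r\ge R(t),\ 0\le t\le T\}$. Backward characteristics from points with $r>R(t)$ stay in that open set. The positive constants $c$ and $C$ do not depend on $\eps$ or $T$.

\begin{lem}\label{lem41}
We have $h>0$ for $r>R(t)$, and
\begin{equation}\label{4.3}
|u|+\frac h\theta\le\Theta:=U\Big(2-\frac1y\Big).
\end{equation}
Consequently, for $y>1$,
\begin{equation}\label{4.4}
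0\le Z\le W\le3URy,\qquad \theta V\ge H>0,\qquad \Lambda_1\ge\Big(\frac1\theta-1\Big)H>0 .
\end{equation}
\end{lem}

\begin{proof}
The positivity of $h$ follows from \eqref{2.2}. Put $F_1=\Theta+z$ and $F_3=\Theta-w$. By \eqref{4.2} and $w=2u-z$, both are nonnegative at $t=0$. Since $\Theta=2U-UR/r$, equation \eqref{2.1} gives
\[
r\pa_iF_i=muh+\frac Uy(c_i+Uy),\qquad i=1,3 .
\]
Let $g=U-U/y$, so that $\Theta=2g+U/y$ and $(U/y)(Uy-\Theta)=g^2$. Substituting $u=F_1-\Theta+h/\theta$, we find
\[
r\pa_1F_1=\Big(mh+\frac Uy\Big)F_1+m\theta\Big(\frac h\theta-g\Big)^2+(1-m\theta)g^2+(1-d\theta)\frac{Uh}{\theta y}.
\]
The last three terms are nonnegative because $d\theta\le1$. Hence $F_1\ge0$.

It follows that $c_3+Uy\ge z+Uy\ge Uy-\Theta\ge0$. Since $u=(F_1-F_3)/2$, we get $r\pa_3F_3\ge-mhF_3/2$, and so $F_3\ge0$. This proves \eqref{4.3}.

Finally, $Z=R(z+Uy)\ge0$ and $W=R(w+Uy)\le3URy$. The remaining inequalities in \eqref{4.4} follow from $Z\ge0$.
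\end{proof}

The region $Z\ge0$ is the supersonic expanding region of \cite{CCW,CEHS1,CEH}, now in the frame \eqref{1.5}. The next lemma shows that the flow is rarefactive relative to the collapse.

\begin{lem}\label{lem42}
We have $\alpha\ge0$, $\beta\ge0$ and $Z_y\ge0$.
\end{lem}

\begin{proof}
At $s=0$, \eqref{4.2} gives $\alpha=w_r+U>0$, $Z_y\ge U$ and $V\le Uy$. By \eqref{3.1} and \eqref{4.4},
\[
\beta\ge\Big(\frac1\theta-1\Big)HU-H\Big(mU+\Big(\frac1\theta-d\Big)U\Big)=0\qquad\text{at }s=0 .
\]
For $y>1$, \eqref{4.4} and $\nu\ge0$ give $Q\ge0$, $Q_Z\le0$ and $K\ge0$. As $\nu'\le0$, the coefficients $A_2,A_3,B_2,B_3$ are all nonnegative.

Take a point with $y>1$. Its backward characteristic triangle is a compact subset of $\{y>1\}$. Choose $M$ larger than $|A_1|+A_2$ and $|B_1|+B_2$ on this triangle, and let $\delta>0$. Suppose that one of $\alpha+\delta e^{Ms}$ and $\beta+\delta e^{Ms}$ vanishes in the triangle, and consider the first time at which this happens. If it is the former, then \eqref{3.3} gives
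\[
D_3(\alpha+\delta e^{Ms})\ge(M-|A_1|-A_2)\delta e^{Ms}>0
\]
at that point, which is impossible at a first zero. The other case is identical. Letting $\delta\to0$ gives $\alpha,\beta\ge0$, and then $Z_y=(\beta+Q)/\Lambda_1\ge0$. The inequalities extend to $y=1$ by continuity.
\end{proof}

\begin{lem}\label{lem43}
The solution exists for $0\le t<t_c$ and satisfies
\begin{equation}\label{4.5}
-\frac UR\le w_r\le\frac C{tR},\qquad -\frac UR\le z_r\le\frac CR,
\end{equation}
\begin{equation}\label{4.6}
h\ge R^C\min\Big\{\inf h_0,\ \frac\theta{2s}\big(y-1-C\eps(1+s)\big)\Big\}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{4.4}, the quantities $Q_W$ and $-Q_Z$ lie in $[0,C/(1+s)]$, and $mVH/y^2$ lies in $[0,C/(1+s)^2]$. So \eqref{3.2} and Lemma \ref{lem42} give
\[
D_1Z_y\le-aZ_y^2+(Q_W-bZ_y)\alpha .
\]
Take $N>1/a$ so large that $N>\sup z_0'+U$ and $bN\ge(1+s)Q_W$. Where $Z_y=N/(1+s)$, we have $D_1Z_y\le-aN^2/(1+s)^2<-N/(1+s)^2$. Hence $Z_y\le N/(1+s)$ everywhere.

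The first equation of \eqref{3.2} now gives
\[
D_3\alpha\le-a\alpha^2+\frac C{(1+s)^2}.
\]
Thus $\alpha\le\sup\alpha(\cdot,0)+C$. Comparison with $N'/s$, where $aN'^2>N'+C$, also gives $\alpha\le N'/s$. Since $\alpha=R^2w_r+UR$ and $Z_y=R^2z_r+UR$, we obtain \eqref{4.5}. For fixed $\eps$, the $C^1$ norm is bounded on $[0,T]$ for every $T<t_c$, so the solution exists up to $t_c$.

To prove \eqref{4.6}, follow the $3$-characteristic starting at $(r_0,0)$. By \eqref{2.2}, \eqref{4.3} and \eqref{4.5}, we have $\pa_3h\ge-Ch/R$, and therefore $h\ge R^Ch(r_0,0)$. If $r_0\ge1+\eps$, then $h(r_0,0)\ge\inf h_0$. Suppose $r_0<1+\eps$. Because $D_3W\le0$,
\[
\frac{{\rm d}y}{{\rm d}s}=\Lambda_3\le W\le W(r_0,0)\le C\eps+\frac2\theta h(r_0,0).
\]
Hence $y-1\le C\eps(1+s)+2s\,h(r_0,0)/\theta$, and \eqref{4.6} follows.
\end{proof}

The bounds \eqref{4.5} degenerate as $t\to t_c$. Away from the origin they can be improved by means of the weighted gradient variables of \cite{CEHS1,CEH}.

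\begin{lem}\label{lem44}
Let $r_1>0$, $\tau=t_c-t$ and $\tau_1=\min\{t_c/2,\ r_1/(8U)\}$. For small $\eps$, we have $h\ge c$ and $|w_r|+|z_r|\le C$ on
\[
\mathcal T=\{0<\tau\le\tau_1,\ |r-r_1|\le r_1/4+2U\tau\}.
\]
Here the constants may depend on $r_1$.
\end{lem}

\begin{proof}
On $\mathcal T$ we have $r\ge r_1/2\ge4R$. Since $|c_i|\le2U$, backward characteristics stay in $\mathcal T$ until they reach its base $\tau=\tau_1$. On the base, the assertion follows from Lemma \ref{lem43}. Differentiating \eqref{2.1} gives
\begin{equation}\label{4.7}
\pa_3w_r=-aw_r^2-bw_rz_r+O(1+|w_r|+|z_r|)
\end{equation}
on $\mathcal T$. The same formula holds with $w,z$ and $\pa_3,\pa_1$ interchanged, and we write out only one of each pair of estimates. Recall that $w_r,z_r\ge-U/R=-1/\tau$.

Let $M(t)$ be the maximum of the positive parts of $w_r$ and $z_r$ on the section of $\mathcal T$ at time $t$. Where $w_r>0$, \eqref{4.7} gives
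\[
\pa_3(\tau^bw_r)\le C(\tau^bM+\tau^{b-1}).
\]
By Gronwall's inequality, $M\le C\tau^{-b}$. This bound is integrable in time, so \eqref{2.2} yields $h\ge c$.

Next put $\hat w=h^{-b/\theta}w_r$ and $\hat z=h^{-b/\theta}z_r$. By \eqref{2.2}, the weight removes the mixed term:
\[
\pa_3\hat w=-aw_r\hat w+O(1+|w_r|+|z_r|).
\]
Let $N(t)$ be the maximum of the negative parts of $\hat w$ and $\hat z$ on the section. Where $\hat w<0$, we have $|w_r|\le1/\tau$, and so
\[
\pa_3(\tau^a|\hat w|)\le C\tau^a(N+\tau^{-b}).
\]
Hence $N\le C\tau^{-a}$. It follows that $1+|w_r|+|z_r|\le C\tau^{-a}$, and \eqref{4.7} gives
\[
|\pa_3w_r|+|\pa_1z_r|\le C\tau^{-a}(1+|w_r|+|z_r|).
\]
Since $a<1$, one more use of Gronwall's inequality finishes the proof.
\end{proof}

\section{Proof of the theorems}\label{S5}

Both proofs use the following form of the relative energy inequality. It holds for every $\gamma>1$.

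\begin{lem}\label{lem51}
Let $T<t_c$. Let $(\bar h,\bar\bu)$, with $\bar h\ge0$, be bounded and locally Lipschitz on $\R^d\times(0,T]$, equal to $(1,0)$ outside a fixed ball, and convergent a.e.\ as $t\to0$. Suppose that the symmetric part of $\nabla\bar\bu$ is bounded below by $-U/R$, and that for a bounded function $f$,
\[
\bar\bu_t+\bar\bu\cdot\nabla\bar\bu+\frac{\bar h\nabla\bar h}\theta=0,\qquad
\bar h_t+\bar\bu\cdot\nabla\bar h+\theta\bar h\dv\bar\bu=\theta\bar hf .
\]
Put $\bar\rho=\bar h^{1/\theta}$. For any admissible flow on $[0,T)$, the function $\E(t)=\int e(\rho,\bu,P\,|\,\bar\rho,\bar\bu)\dd x$ is essentially bounded, and for a.e.\ $t$,
\[
\E(t)\le\E(0)+\int_0^t\Big(\max\{2,d(\gamma-1)\}\frac UR\,\E+\int_{\R^d}|f|\,\bar h^2|\rho-\bar\rho|\dd x\Big)\dd t' .
\]
\end{lem}

\begin{proof}
Let $\mathcal H=(\bar h^2-1)/(\gamma-1)$. The difference between $\E(t)$ and the energy in Definition \ref{def2} is
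\[
L(t)=\int_{\R^d}\Big(-\rho\bu\cdot\bar\bu+\rho\big(\tfrac12|\bar\bu|^2-\mathcal H\big)+\bar p-\frac1\gamma\Big)\dd x .
\]
Hence $\E(t)\le\E(0)+L(t)-L(0)$. The function $L$ is bounded. It is continuous at $t=0$, because $(\rho,\rho\bu)$ is weakly continuous and $(\bar h,\bar\bu)$ converges boundedly a.e.

For $t>0$, we may test \eqref{1.1} with the Lipschitz functions $\frac12|\bar\bu|^2-\mathcal H$ and $\bar\bu$. Using ${\rm d}\bar p=\bar\rho\dd\mathcal H$, we obtain
\[
L'=-\int\Big(\rho(\bu-\bar\bu)\cdot(\bar\bu_t+\bu\cdot\nabla\bar\bu)+P\dv\bar\bu+(\rho-\bar\rho)\mathcal H_t+\rho\bu\cdot\nabla\mathcal H\Big)\dd x .
\]
Now insert $\bar\bu_t=-\bar\bu\cdot\nabla\bar\bu-\nabla\mathcal H$ and $\mathcal H_t+\bar\bu\cdot\nabla\mathcal H=\bar h^2(f-\dv\bar\bu)$, and use $\int\bar\rho\bar\bu\cdot\nabla\mathcal H=-\int\bar p\dv\bar\bu$. The result is
\[
L'=-\int\Big(\rho(\bu-\bar\bu)\otimes(\bu-\bar\bu):\nabla\bar\bu+\big(P-\bar p-\bar h^2(\rho-\bar\rho)\big)\dv\bar\bu+(\rho-\bar\rho)\bar h^2f\Big)\dd x .
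\]
The lower bound on $\nabla\bar\bu$ gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Let $(w^\eps,z^\eps)$ be the solutions of Section \ref{S4}. By Lemmas \ref{lem41} and \ref{lem43} and by \eqref{2.1}, they are uniformly bounded and uniformly Lipschitz on compact subsets of $\{r\ge R(t),\ 0<t<t_c\}$. A subsequence converges locally uniformly, and its derivatives converge weakly-$*$. The limit $(w,z)$ solves \eqref{2.1} a.e., equals $(-U,-U)$ on $r=R(t)$, and satisfies (b). By \eqref{4.6}, $h>0$ for $r>R(t)$. By Lemma \ref{lem44}, the limit extends to $t=t_c$, $r>0$, as a locally Lipschitz function with $h>0$.

In the cavity, set $h=0$ and $\bu=-Ux/R$. This field is continuous across the front and solves $\bu_t+\bu\cdot\nabla\bu=0$. We thus have the stated regularity and (a). Since $1/\theta\ge2$, the density is locally Lipschitz as well. So \eqref{1.1} and the conservation of energy hold for $0<t<t_c$.

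It remains to check the initial condition. The speeds are bounded by $2U$, so $(h,u)=(1,0)$ outside a fixed ball. Integrating \eqref{2.1} along characteristics gives, for $t\le t_c/2$,
\[
|w^\eps(r,t)-w_0(r)|+|z^\eps(r,t)-z_0(r)|\le Ct\qquad\text{if } r>1+\eps+2Ut .
\]
Hence $(\rho,\rho\bu)$ converges boundedly a.e.\ to the data as $t\to0$, and the flow is admissible.

The matrix $\nabla\bu$ is symmetric, with eigenvalues $u_r$ and $u/r$. By (b), $u_r\ge-U/R$ and $u\ge-\Theta\ge-Ur/R$ in the gas, and equality holds in the cavity. So Lemma \ref{lem51} applies with $f=0$. Since $d(\gamma-1)\le2$ and $\int_0^tU/R\dd t'=-\log R$, Gronwall's inequality gives (c). \qed

\subsection{Proof of Theorem \ref{thm2}}

From now on $\gamma>1+2/d$, the data are \eqref{1.3}, and $U=1/\theta$. We use the constants \eqref{2.6} and put
\[
n=\frac{2\gamma}{\gamma-1}=2+\frac1\theta=1+\frac1\sigma .
\]
The first lemma bounds the flux through a moving boundary by a quantity that does not depend on the solution.

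\begin{lem}\label{lem52}
Let $(\rho,u,P)$ be a radial weak solution of \eqref{1.2} for $t_1\le t\le t_2$, with the integrability and weak continuity of an admissible flow. Suppose that $\rho=P=0$ near $r=0$, and that $P\ge k(t)p(\rho)$ for a continuous $k>0$. Let $\ell(t)>0$, $\Phi(r,t)$ and $\Psi(r,t)$ be Lipschitz, with $\Psi>0$ on the curve $r=\ell(t)$. Then
\begin{equation}\label{5.1}
\Big[\int_0^{\ell(t)}\rho(\Phi+\Psi u)\dd r\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int_0^{\ell(t)}\mathcal S\dd r\dd t
+\frac2n\int_{t_1}^{t_2}k^{-\frac1{\gamma-1}}\,\Psi\,\Big|\frac{\ell'+\Phi/\Psi}2\Big|^n\dd t ,
\end{equation}
where the last integrand is evaluated on the curve and
\[
\mathcal S=\rho\Phi_t+\rho u(\Phi_r+\Psi_t)+(\rho u^2+P)\Psi_r-\frac mr\rho u(\Phi+\Psi u).
\]
\end{lem}

\begin{proof}
Test the two equations of \eqref{1.2} with $\Phi\chi_\delta$ and $\Psi\chi_\delta$, where $\chi_\delta$ decreases linearly from $1$ at $r=\ell(t)$ to $0$ at $r=\ell(t)+\delta$. The derivatives of $\chi_\delta$ contribute the average, over $\ell<r<\ell+\delta$, of
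\[
\rho(\ell'-u)(\Phi+\Psi u)-\Psi P .
\]
Put $\eta=|\ell'+\Phi/\Psi|/2$. Maximizing first in $u$ and then in $\rho$, we bound this expression by
\[
\Psi\Big(\rho\eta^2-\frac{k\rho^\gamma}\gamma\Big)\le\frac2nk^{-\frac1{\gamma-1}}\Psi\eta^n .
\]
The right side is bounded and continuous in $r$ near the curve, so we may let $\delta\to0$.
\end{proof}

We argue by contradiction. Suppose that a radial admissible flow vanishes a.e.\ in $\{r<R(t),\ 0<t<T\}$. Fix $t_1\in(t_*,T)$ and put $s_1=t_1/R(t_1)$. For small $t$ and $0<\lambda\le1$, define
\[
G(t,\lambda)=\int_0^{R(t)+\lambda t/\sigma}\rho\,(tu-r+1)\dd r .
\]
We bound $G$ from above using the data, and from below using the assumption that the gas stays behind the front. Constants below may depend on $t_1$, but not on $t$ or $\lambda$.

\begin{lem}\label{lem53}
There is $c>0$ such that, for each fixed $\lambda\in(0,1]$,
\[
G(t,\lambda)\le-\frac{\lambda^nt^2}{n\sigma}-c\lambda^{\frac3{2\sigma}}t^3+o(t^3)\qquad\text{as }t\to0 .
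\]
\end{lem}

\begin{proof}
\emph{Step 1: comparison with the planar wave.} Let
\[
\bar h=\frac{\sigma(r-R)}t,\qquad \bar u=\frac{\bar h-1}\theta\qquad\text{for } R\le r\le1+t .
\]
Set $(\bar h,\bar u)=(1,0)$ for $r\ge1+t$, and $(\bar h,\bar u)=(0,-Ur/R)$ for $r\le R$. This is the solution of \eqref{1.2}, \eqref{1.3} with $m=0$. In the fan it satisfies $\bar u+\bar h=(r-1)/t$.

Regarded as a radial field on $\R^d$, it meets the hypotheses of Lemma \ref{lem51}, with $\E(0)=0$, with $f=m\bar u/r$ in the fan and $f=0$ elsewhere. Write $e$ for the density \eqref{2.5}. We have $\bar h^2|\rho-\bar\rho|\le C(e+\bar\rho^{\gamma/2}e^{1/2})$, as one sees by scaling from the case $\bar\rho=1$. The fan has volume $O(t)$. So $\E^*(t)=\operatorname{ess\,sup}_{(0,t)}\E$ satisfies $\E^*\le Ct\,\E^*+Ct^{3/2}(\E^*)^{1/2}$, and for small $t$,
\begin{equation}\label{5.2}
\E^*(t)\le Ct^3 .
\end{equation}
Since $0\le\bar\rho\le1$, strict convexity and superlinear growth of $p$ also give, for every $\delta>0$,
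\begin{equation}\label{5.3}
|\rho-\bar\rho|+\rho|u-\bar u|+\rho|u-\bar u|^2\le\delta+C_\delta\,e .
\end{equation}

\emph{Step 2: the test functions.} Let $t_2$ be small, and put $t_0=\lambda^{1/(2\sigma)}t_2$. Define
\[
\ell(t)=1+2t_0-t\quad(0\le t\le t_0),\qquad \ell(t)=R(t)+\frac t\sigma\Big(\frac{t_0}t\Big)^{2\sigma}\quad(t_0\le t\le t_2).
\]
This is a $1$-characteristic of the planar wave, that is, $\ell'=\bar u-\bar h$. It ends at $\ell(t_2)=R(t_2)+\lambda t_2/\sigma$. Take
\[
\Phi=1-r+\tfrac12(r-1-t)_+,\qquad \Psi=t+\tfrac12(r-1-t)_+ .
\]
On the curve, $\Psi>0$ and $\Phi/\Psi=-(\bar u+\bar h)$. Moreover,
\[
\mathcal S=\tfrac12\mathbf 1_{\{r>1+t\}}(\rho u^2+P-\rho)-\frac mr\rho u(\Phi+\Psi u).
\]
Apply \eqref{5.1} on $[0,t_2]$ with $k=1$. For the planar wave, \eqref{5.1} holds with $m=0$ and with equality, because both maxima in the proof of Lemma \ref{lem52} are attained at $(\bar\rho,\bar u)$. The value of $G$ for the planar wave is
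\[
-t_2\int_{R(t_2)}^{\ell(t_2)}\bar\rho\bar h\dd r=-\frac{\lambda^nt_2^2}{n\sigma}.
\]
Subtract the two relations. The initial terms and the terms on the curve cancel. For $r>1+t$, we have $\rho u^2+P-\rho+1-1/\gamma\le Ce$. By \eqref{5.2}, we conclude that
\begin{equation}\label{5.4}
G(t_2,\lambda)+\frac{\lambda^nt_2^2}{n\sigma}\le Ct_2^4-m\int_0^{t_2}\!\!\int_{R(t)}^{\ell(t)}\frac{\rho u(\Phi+\Psi u)}r\dd r\dd t .
\end{equation}

\emph{Step 3: the geometric term.} The region of integration in \eqref{5.4} has area $O(t_2^2)$, and $|\Phi|+|\Psi|\le Ct_2$ on it. By \eqref{5.2} and \eqref{5.3}, replacing $(\rho,u)$ by $(\bar\rho,\bar u)$ changes the integral by at most $C\delta t_2^3+C_\delta t_2^5$. As $\delta$ is arbitrary, this is $o(t_2^3)$. The function $\bar\rho\bar u(\Phi+\Psi\bar u)$ equals $t\bar\rho\bar h|\bar u|\ge0$ in the fan and vanishes outside it. For $t<t_0$ the whole fan lies in the region, and by scaling it contributes at least $ct_0^3=c\lambda^{3/(2\sigma)}t_2^3$.
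\end{proof}

\begin{lem}\label{lem54}
Let $\kappa=\min\{1,3\sigma\}$ and
\[
j(s)=s^{-1-2\sigma}(1+Us)^\mu,\qquad I(s)=\int_s^{s_1}j(\varsigma)\dd\varsigma .
\]
For small $t$ and all $\lambda\in(0,1]$, with $s_0=t/R(t)$,
\[
G(t,\lambda)\ge-\frac{\lambda^n}{n\sigma}\big(2\sigma I(s_0)\big)^{-1/\sigma}(1+Ct^\kappa).
\]
\end{lem}

\begin{proof}
We work in the frame \eqref{2.4}. There $(\varrho,V,\Pi)$ solves \eqref{1.2} in the variables $(y,s)$, and $\varrho=\Pi=0$ for $y<1$. Furthermore,
\[
\Pi\ge k\,p(\varrho),\qquad k=R^{2-d(\gamma-1)},\qquad k^{-\frac1{\gamma-1}}=(1+Us)^{-\mu/\sigma}.
\]
Let $\Gamma(y)=y^m\int_1^y\varsigma^{-m}\dd\varsigma$, so that $\Gamma'=1+m\Gamma/y$. For $1\le y\le2$,
\begin{equation}\label{5.5}
0\le\Gamma(y)-(y-1)\le C(y-1)^2 .
\end{equation}
Apply Lemma \ref{lem52} on $[s_0,s_1]$ with
\[
\Phi=-\Gamma(y),\qquad \Psi=s,\qquad \ell(s)=1+s\zeta(s),\qquad \zeta(s)=\frac{\lambda I(s)}{\sigma I(s_0)} .
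\]
Then $\mathcal S=-ms\varrho V^2/y\le0$. Since $\ell(s_1)=1$, the term at $s_1$ on the left of \eqref{5.1} vanishes. For the term at $s_0$, use \eqref{5.5} and the identity $sV-(y-1)=tu-r+1$:
\[
\int_1^{\ell(s_0)}\varrho\,(s_0V-\Gamma)\dd y\le R(t)^m\,G(t,\lambda).
\]
Therefore
\begin{equation}\label{5.6}
R(t)^mG(t,\lambda)\ge-\frac2n\int_{s_0}^{s_1}s(1+Us)^{-\mu/\sigma}\eta^n\dd s,\qquad \eta=\frac12\Big|\ell'-\frac{\Gamma(\ell)}s\Big| .
\end{equation}

Put $\eta_0=-s\zeta'/2=\lambda sj(s)/(2\sigma I(s_0))$. For $s_0\le s_1/2$, we have $I(s_0)\ge cs_0^{-2\sigma}$ and $I(s)\le Cs^{-2\sigma}$. Hence
\[
\zeta\le C\eta_0,\qquad \zeta\le C(s_0/s)^{2\sigma}.
\]
In particular, $s\zeta\le1$ on $[s_0,s_1]$ when $s_0$ is small. By \eqref{5.5}, $\eta\le\eta_0+Cs\zeta^2\le\eta_0(1+Cs\zeta)$. Since $n=1+1/\sigma$, we have $s(1+Us)^{-\mu/\sigma}(sj)^n=j$. It follows that
\[
\frac2n\int_{s_0}^{s_1}s(1+Us)^{-\mu/\sigma}\eta^n\dd s\le\frac{\lambda^n}{n\sigma}\big(2\sigma I(s_0)\big)^{-1/\sigma}\Big(1+\frac C{I(s_0)}\int_{s_0}^{s_1}s\zeta j\dd s\Big).
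\]
Finally,
\[
\frac1{I(s_0)}\int_{s_0}^{s_1}s\zeta j\dd s\le Cs_0^{4\sigma}\int_{s_0}^{s_1}s^{-4\sigma}\dd s\le Cs_0^\kappa .
\]
Since $R(t)^{-m}=1+O(t)$, the lemma follows from \eqref{5.6}.
\end{proof}

We can now complete the proof of Theorem \ref{thm2}.

\medskip
\noindent\emph{The case $\gamma\le3$.} Take $\lambda=1$. The two lemmas give $t^2\le(2\sigma I(s_0))^{-1/\sigma}(1+Ct^\kappa)$ for small $t$. Since $s_0=t(1+O(t))$, this means that $2\sigma I(s_0)\le s_0^{-2\sigma}(1+Cs_0^\kappa)$. Equivalently,
\[
\int_{s_0}^{s_1}\frac{(1+Us)^\mu-1}{s^{1+2\sigma}}\dd s-\frac1{2\sigma s_1^{2\sigma}}\le Cs_0^{\kappa-2\sigma}.
\]
Let $s_0\to0$. If $\gamma<3$, then $\kappa>2\sigma$, and the right side tends to $0$. The left side tends to $U^{2\sigma}J(Us_1)$, which is positive because $Us_1=t_1/(t_c-t_1)>\xi_*$. If $\gamma=3$, then $\kappa=2\sigma=1$. The right side is bounded, while the left side tends to $+\infty$. Both cases are contradictory.

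\medskip
\noindent\emph{The case $\gamma>3$.} Now $2\sigma>1$ and $\kappa=1$. From $2\sigma I(s_0)\ge s_0^{-2\sigma}-s_1^{-2\sigma}$ we get $(2\sigma I(s_0))^{-1/\sigma}\le t^2(1+Ct)$. So Lemma \ref{lem54} gives
\[
G(t,\lambda)\ge-\frac{\lambda^nt^2}{n\sigma}-C\lambda^nt^3 .
\]
Compare this with Lemma \ref{lem53}, divide by $t^3$, and let $t\to0$. We obtain $c\lambda^{3/(2\sigma)}\le C\lambda^n$ for all $\lambda\in(0,1]$. This fails for small $\lambda$, since $n-3/(2\sigma)=1-1/(2\sigma)>0$. \qed

\end{document}
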